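\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathscr C}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Optimizers of the endpoint refined Sobolev inequality]{Optimizers of the endpoint refined Sobolev inequality\\ and a monotonicity law for Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the conformally invariant Coulomb--Sobolev inequality
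$$\int_{\R^N}|u|^{\frac{2N}{N-2s}}dx\le C\Big(\int_{\R^N}|(-\Delta)^{s/2}u|^2dx\Big)^{\frac{\alpha}{2s+\alpha}}\Big(\iint_{\R^N\times\R^N}\frac{|u(x)|^p|u(y)|^p}{|x-y|^{N-\alpha}}dx\,dy\Big)^{\frac{2s}{2s+\alpha}},$$
where $0<2s<N$, $0<\alpha<N$ and $p=\frac{N+\alpha}{N-2s}$. The existence of optimizers was left open by Mercuri, Moroz and Van Schaftingen for $s=1$, and by Bellazzini et al.\ for general $s$. We solve this problem completely in dimensions $N\le3$: optimizers exist if and only if $\alpha\ge2s$, and they are then exactly the Aubin--Talenti functions. Nonexistence for $\alpha<2s$ is proved in every dimension, and so is the classification for $2s\le\alpha\le14/5$. We reduce the inequality to one without derivatives, by a step whose equality case is a Thomas--Fermi equation. The reduced inequality follows from a sharp monotonicity of weighted Riesz potentials with respect to their order.
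\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This paper concerns ground states of the Schr\"odinger--Poisson--Slater type equation
\begin{equation}\tag{$SPS$}\label{SPS}
(-\Delta)^su+(I_\alpha*|u|^p)|u|^{p-2}u=\mu|u|^{q-2}u\quad\text{in }\R^N.
\end{equation}
Throughout, $N\ge1$, $0<2s<N$, $0<\alpha<N$, and $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Green function of $(-\Delta)^{\alpha/2}$. For $N=3$, $s=1$ and $\alpha=p=2$, equations of this form come from Slater's approximation of Hartree--Fock theory, and the convolution describes the repulsion between electrons.

Ground states of \eqref{SPS} are optimizers of Coulomb--Sobolev inequalities, which bound $\|u\|_q$ by a product of powers of the kinetic and Coulomb energies. These inequalities hold for $q$ between the two critical exponents $\frac{2N}{N-2s}$ and $\frac{2(2sp+\alpha)}{2s+\alpha}$, and optimizers exist when $q$ lies strictly between them \cite{BFV,MMVS,BGMMV}. The two exponents coincide in the \emph{double-critical} case
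\begin{equation}\label{pq}
p=\frac{N+\alpha}{N-2s},\qquad q=\frac{2N}{N-2s}=\frac{2(2sp+\alpha)}{2s+\alpha},
\end{equation}
which we assume from now on. Writing $\D_\alpha(f,g)=\int_{\R^N}(I_\alpha*f)g\,dx$, one then has the \emph{endpoint refined Sobolev inequality} \cite[Theorem 1.2]{BGMMV}
\begin{equation}\label{RS}
\int_{\R^N}|u|^qdx\le C\,\|(-\Delta)^{s/2}u\|_2^{2\vartheta}\;\D_\alpha(|u|^p,|u|^p)^{1-\vartheta},\qquad\vartheta=\frac{\alpha}{2s+\alpha}.
\end{equation}

Mercuri, Moroz and Van Schaftingen \cite[Section 1.5.5]{MMVS} asked, for $s=1$, whether \eqref{RS} has optimizers. Bellazzini, Ghimenti, Mercuri, Moroz and Van Schaftingen \cite[Theorem 1.3]{BGMMV} obtained optimizers for the inequalities that interpolate strictly between \eqref{RS} and the Sobolev inequality, and restated the endpoint question as open. We know of no later published answer.

There are three obstacles. Inequality \eqref{RS} is invariant under the noncompact conformal group. Its exponents add up to one, so any number of distant copies of a function do as well as a single copy. Finally, symmetric rearrangement increases the Coulomb energy, which is the wrong direction here.

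\subsection{Variational setup and main results}
For real valued $u\in\dot H^s(\R^N)\subset L^q(\R^N)$ we put
$$\mathcal T(u)=\|(-\Delta)^{s/2}u\|_2^2,\qquad\D(u)=\D_\alpha(|u|^p,|u|^p).$$
The Hardy--Littlewood--Sobolev (HLS) inequality gives $\D(u)\le C\|u\|_q^{2p}$. The best constant in \eqref{RS} is therefore
\begin{equation*}
\C_{N,s,\alpha}=\sup\Big\{\frac{\|u\|_q^q}{\mathcal T(u)^\vartheta\,\D(u)^{1-\vartheta}}:u\in\dot H^s(\R^N),\ u\ne0\Big\}.
\end{equation*}
Our first result answers the question in the negative when the Riesz potential has lower order than the kinetic term.

\begin{theorem}\label{t-non}
Let $N\ge1$ and $0<\alpha<2s<N$. Then $\C_{N,s,\alpha}$ is not attained.
\end{theorem}

For the other side of the threshold, let
$$\lambda_\gamma=\frac{\Gamma((N+\gamma)/2)}{\Gamma((N-\gamma)/2)},\qquad
\alpha_N=\begin{cases}3&\text{if }N\le7,\\ 14/5&\text{if }N\ge8.\end{cases}$$

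\begin{theorem}\label{t-sharp}
Let $N\ge1$ and $0<2s\le\alpha<N$. Assume that $\alpha\le\alpha_N$ or $\alpha=2s$. Then
\begin{equation}\label{value}
\C_{N,s,\alpha}=\lambda_\alpha^{1-\vartheta}\lambda_{2s}^{-\vartheta},
\end{equation}
and the maximizers are exactly the functions $c(\ell^2+|x-x_0|^2)^{-\frac{N-2s}2}$ with $c\neq0$, $\ell>0$ and $x_0\in\R^N$.
\end{theorem}

The restriction $\alpha\le\alpha_N$ is void for $N\le3$, so in these dimensions the answer is complete.

\begin{corollary}
Let $N\in\{1,2,3\}$, $0<2s<N$ and $0<\alpha<N$. Then \eqref{RS} has an optimizer if and only if $\alpha\ge2s$. The optimizer is unique up to translations, dilations and constant multiples.
\end{corollary}

\begin{remark}
For $\alpha=2s$ the value \eqref{value} equals $1$, and \eqref{RS} follows from the duality between $\dot H^s$ and $\dot H^{-s}$; compare \cite{DJ}. The substance of Theorem \ref{t-sharp} is the case $\alpha>2s$. We do not decide the case $N\ge4$, $\alpha>\max\{2s,\alpha_N\}$.
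\end{remark}

\subsection{Thomas--Fermi reduction and monotonicity in the order}
Our approach has a parallel in the work of Greco, Huang, Liu and Moroz \cite{GHLM}. They rescale a Choquard equation so that the Laplacian drops out in the limit. What remains is an interpolation inequality without derivatives, whose optimizers obey a Thomas--Fermi equation: a pointwise relation between $u$ and $I_\alpha*u^p$ on the set $\{u>0\}$.

Their rescaling produces no small parameter on the line $q=2\frac{2p+\alpha}{2+\alpha}$, which contains \eqref{pq} when $s=1$. We remove the derivative by an exact argument instead. Put $\rho=|u|^p$ and regard $(I_\alpha*\rho/\rho)^{1/\alpha}$ as a local unit of length. H\"older's inequality gives
\begin{equation}\label{holder}
\int_{\R^N}|u|^qdx\le\Big(\int_{\R^N}\Big(\frac{\rho}{I_\alpha*\rho}\Big)^{\frac{2s}\alpha}u^2dx\Big)^{\vartheta}\D(u)^{1-\vartheta}.
\end{equation}
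Equality holds precisely when, for some $c>0$, the function $u$ solves the Thomas--Fermi equation without mass term,
\begin{equation}\tag{$T\!F$}\label{TF}
|u|^{q-p}=c\,I_\alpha*|u|^p\quad\text{a.e. in }\{u\neq0\}.
\end{equation}
By duality, bounding the first factor in \eqref{holder} amounts to comparing two Riesz potentials of different orders. We state the comparison on the sphere, where $d\xi$ denotes the uniform probability measure. For $0<\gamma<N$ let
\begin{equation}\label{K}
K_\gamma g(x)=\frac1{c_\gamma}\int_{\Sp^N}\Big(\frac{|x-\xi|}2\Big)^{\gamma-N}g(\xi)\,d\xi,\qquad
c_\gamma=\frac{\Gamma(N)\Gamma(\gamma/2)}{\Gamma(N/2)\Gamma((N+\gamma)/2)},
\end{equation}
so that $K_\gamma1=1$.

\begin{theorem}\label{t-mono}
Let $N\ge1$ and let $V\in C(\Sp^N)$ be positive. Then the function
$$\gamma\mapsto\big\|V^{\gamma/2}K_\gamma V^{\gamma/2}\big\|_{L^2\to L^2}^{1/\gamma}$$
is nondecreasing on $(0,N)\cap(0,\alpha_N]$.
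\end{theorem}

\begin{remark}
With $\lambda_\gamma^{-1}K_\gamma$ in place of $K_\gamma$, the statement follows from the Heinz inequality \cite{Heinz} for powers of the Laplacian on $\R^N$. That weaker statement only yields $\C_{N,s,\alpha}\le1$. Theorem \ref{t-mono} is sharp, because the function is constant when $V=1$. For $N\le3$ it also strengthens Lieb's sharp HLS inequality \cite{Lieb}; see Corollary \ref{c-HLS}.
\end{remark}

To prove Theorem \ref{t-mono} we differentiate in $\gamma$ and bound the derivative from below by the flux of a vector field on hyperbolic space. The extension we use is that of Graham and Zworski \cite{GZ}, and its logarithmic gradient is the quantity behind the adapted metrics of Case and Chang \cite{CC}. Vector fields built from Bochner's formula and the refined Kato inequality appear in potential theory in the work of Agostiniani and Mazzieri \cite{AM}. The closest comparison results known to us are those of Wang and Zhou \cite{WZ}, which relate fractional Yamabe constants of Poincar\'e--Einstein manifolds for particular pairs of orders.

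For Theorem \ref{t-non} we add a remote piece to a supposed maximizer and compare the orders of gain and loss, as in \cite[Lemma 2.2]{GHLM}. Our piece is an inverted copy of the maximizer. Binding two copies is a familiar device; see \cite{BC,FGL}.

\subsection*{Notations}
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the radii and small parameters involved. We set $B_R=\{|x|<R\}$ and $\mathcal A_R=B_{2R}\setminus B_R$.

\section{Proof of Theorem \ref{t-non}}

In this section $\nu=\frac{N-2s}2$ and $k=\frac{N-\alpha}2$. Then $\nu q=N$ and $\nu p>k$, and the assumption $\alpha<2s$ reads $k>\nu$. We suppose that $u$ is a maximizer.

\subsection{Choice of a centre}
By maximality and Young's inequality, every $v\in\dot H^s(\R^N)$ satisfies
$$\frac{\|v\|_q^q}{\|u\|_q^q}\le\vartheta\frac{\mathcal T(v)}{\mathcal T(u)}+(1-\vartheta)\frac{\D(v)}{\D(u)}.$$
Hence there are $\mu_1,\mu_2>0$ such that
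\begin{equation}\label{E}
\mathcal E(v):=\frac12\mathcal T(v)+\frac{\mu_1}{2p}\D(v)-\frac{\mu_2}q\|v\|_q^q\ge0=\mathcal E(u).
\end{equation}
With $\Phi=I_\alpha*|u|^p$, the Euler--Lagrange equation is
$$(-\Delta)^su=F:=\mu_2|u|^{q-2}u-\mu_1\Phi|u|^{p-2}u.$$
By the HLS inequality, $G:=|u|+\Phi^{1/(q-p)}$ belongs to $L^q(\R^N)$. Since $|F|\lesssim G^{q-1}$, we have $u=I_{2s}*F$ almost everywhere. By Lebesgue's differentiation theorem we may translate $u$ so that the origin is an $L^q$--Lebesgue point of $u$ and
\begin{equation}\label{centre}
u(0)=(I_{2s}*F)(0)\neq0,\qquad\|G\|_{L^q(B_R)}\lesssim\min\{R^\nu,1\}\quad\text{for all }R>0.
\end{equation}
No further regularity of $u$ will be needed.

\subsection{Interaction with an inverted copy}
For $0<\delta<1$ let
$$w(x)=(\delta/|x|)^{2\nu}u(\delta^2x/|x|^2)$$
be the Kelvin transform of $u$ in $\partial B_\delta$. This transformation preserves $\mathcal T$, $\D$ and $\|\cdot\|_q$.

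\begin{lemma}\label{l-int}
For $0<t<q/2$,
\begin{equation}\label{int1}
\int_{B_\delta^c}(G+|w|)^{q-t}|w|^t\lesssim\delta^{2\nu t},\qquad\int_{B_\delta}\big(G^q+G^{q-1}|w|\big)\lesssim\delta^N.
\end{equation}
Moreover, $\delta^{-2\nu}\int_{\R^N}Fw\to u(0)^2/A_{2s}$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By \eqref{centre}, $\|w\|_{L^q(\mathcal A_R)}\le\|u\|_{L^q(B_{\delta^2/R})}\lesssim\delta^{2\nu}R^{-\nu}$ for every $R>0$. In particular,
\begin{equation}\label{int2}
\|G+|w|\|_{L^q(\mathcal A_R)}\lesssim\min\{R^\nu,1\}\quad\text{for }R\ge\delta.
\end{equation}
We apply H\"older's inequality on dyadic annuli. The first estimate follows from the convergence of the dyadic sum $\sum_R\min\{R^\nu,1\}^{q-t}R^{-\nu t}$. The second follows from \eqref{centre} and $\delta^{2\nu}\sum_{R\le\delta}R^{\nu(q-2)}\lesssim\delta^N$.

On each fixed annulus, $\delta^{-2\nu}w\to u(0)|x|^{-2\nu}$ in $L^q$. The first dyadic sum with $t=1$ provides a summable majorant. So the limit in the lemma is $u(0)\int F|x|^{-2\nu}$, which equals $u(0)^2/A_{2s}$ by \eqref{centre}.
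\end{proof}

\begin{proof}[Proof of Theorem \ref{t-non}]
Let $v=u+w$, and let $v_+$ and $v_-$ be its restrictions to $B_\delta^c$ and $B_\delta$, extended by zero. The Kelvin transform exchanges $v_+$ and $v_-$. Therefore
$$\mathcal T(v)=2\mathcal T(u)+2\int Fw,\quad\|v\|_q^q=2\|v_+\|_q^q,\quad\D(v)=2\D(v_+)+2\D_\alpha(|v_+|^p,|v_-|^p).$$
Convexity and \eqref{int1} give
\begin{equation}\label{e1}
\|v_+\|_q^q\ge\|u\|_q^q+q\int_{\R^N}|u|^{q-2}uw-C\delta^N.
\end{equation}

Next let $\eta=|u+w|^p-|u|^p$ in $B_\delta^c$ and $\eta=0$ in $B_\delta$. Since $|v_+|^p\le|u|^p+\eta$,
$$\D(v_+)\le\D(u)+2\int\Phi\eta+\D_\alpha(\eta,\eta).$$
We have $|\eta|\lesssim(G+|w|)^{p-1}|w|$. Choose $t$ with $\frac q{2p}<t<\min\{\frac qp,\frac q2\}$. The HLS inequality and \eqref{int1} give
$$\D_\alpha(\eta,\eta)\lesssim\|\eta\|_{q/p}^2\lesssim\delta^{4\nu tp/q}=o(\delta^{2\nu}).$$
For $1<t<\min\{2,p,q/2\}$ we also have $\big|\eta-p|u|^{p-2}uw\big|\lesssim(G+|w|)^{p-t}|w|^t$ in $B_\delta^c$. Using $\Phi\le G^{q-p}$ and \eqref{int1} again, we obtain
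\begin{equation}\label{e2}
\D(v_+)\le\D(u)+2p\int_{\R^N}\Phi|u|^{p-2}uw+o(\delta^{2\nu}).
\end{equation}

It remains to bound the repulsion between the two parts. If $f$ and $f'$ are supported in $\mathcal A_R$ and $\mathcal A_{R'}$ with $R'\le R$, then
$$\D_\alpha(f,f')\lesssim(R'/R)^k\|f\|_{q/p}\|f'\|_{q/p}.$$
This is the HLS inequality when $R'\ge R/4$, and it follows from H\"older's inequality otherwise. By \eqref{int2} and the symmetry of $v$,
\begin{equation}\label{e3}
\D_\alpha(|v_+|^p,|v_-|^p)\lesssim\delta^{2k}\Big(\sum_{R=2^j\delta,\ j\ge0}R^{-k}\min\{R^{\nu p},1\}\Big)^2\lesssim\delta^{2k}.
\end{equation}
As $k>\nu$, this is $o(\delta^{2\nu})$. Combining \eqref{e1}--\eqref{e3} with Lemma \ref{l-int},
$$\mathcal E(v)\le2\mathcal E(u)-\int Fw+o(\delta^{2\nu})=-\Big(\frac{u(0)^2}{A_{2s}}+o(1)\Big)\delta^{2\nu}.$$
For small $\delta$ this contradicts \eqref{E}.
\end{proof}

\section{A logarithmic inequality for Riesz potentials}

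The following is the infinitesimal form of Theorem \ref{t-mono}.

\begin{proposition}\label{p-log}
Let $0<\gamma<\min\{N,\alpha_N\}$ and $\gamma\ne2$. Let $g\in C(\Sp^N)$ be positive and $h=K_\gamma g$. Then
\begin{equation}\label{log}
\int_{\Sp^N}gh\log\frac gh+\gamma\int_{\Sp^N}g\,(\partial_\gamma K_\gamma)g\ge0.
\end{equation}
\end{proposition}

The kernels of $K_\gamma$ and $\partial_\gamma K_\gamma$ are integrable, so the left hand side is continuous under uniform convergence. We may thus assume that $g$ is a positive polynomial. In this section we set
$$k=\frac{N-\gamma}2,\qquad V=(g/h)^{1/\gamma},\qquad J=\log V+\partial_\gamma\log h.$$
Derivatives in $\gamma$ are taken with $g$ fixed, and a dot stands for $\partial_k=-2\partial_\gamma$. Our goal is $\int ghJ\ge0$.

\subsection{Extension to hyperbolic space}
We use polar coordinates $(R,x)\in[0,\infty)\times\Sp^N$ on $\Hy^{N+1}$, with metric $dR^2+\sinh^2R\,dx^2$. The Poisson kernel $P_\xi=(\cosh R-x\cdot\xi\,\sinh R)^{-1}$ satisfies $|\nabla\log P_\xi|=1$ and $\Delta P_\xi^k=-k(N-k)P_\xi^k$. Define
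$$H=\int_{\Sp^N}P_\xi^k\,g(\xi)\,d\xi,\qquad f=\frac1k\log H,\qquad\LL=\Delta+2k\nabla f\cdot\nabla=H^{-2}\Div(H^2\nabla\,\cdot\,).$$
Then
\begin{equation}\label{feq}
\Delta f=-(N-k)-k|\nabla f|^2.
\end{equation}
This equation, its derivative in $k$, and Bochner's formula with $\mathrm{Ric}=-N$ give
\begin{equation}\label{three}
\LL f=-(N-k)+k|\nabla f|^2,\quad\LL\dot f=1-|\nabla f|^2,\quad\tfrac12\LL|\nabla f|^2=|\nabla^2f|^2-N|\nabla f|^2.
\end{equation}
Since $\nabla f$ is an average of the unit vectors $\nabla\log P_\xi$,
\begin{equation}\label{var}
1-|\nabla f|^2=\frac1{2H^2}\iint|\nabla\log P_\xi-\nabla\log P_{\xi'}|^2P_\xi^kP_{\xi'}^k\,g(\xi)g(\xi')\,d\xi\,d\xi'>0.
\end{equation}

Let $y=e^{-R}$. We write $X\simeq X'$ if $X-X'=O(y^{\gamma+\delta})$ as $y\to0$, uniformly in $x$, for some $\delta>0$. In Appendix \ref{app-exp} we show that
\begin{equation}\label{exp}
f\simeq\log y+f_0(x)+f_2(x)y^2+\frac m\gamma(Vy)^\gamma,\qquad f_0=\frac1k\log(c_\gamma h),\quad m=\frac{\gamma\,c_{-\gamma}}{k\,c_\gamma},
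\end{equation}
with $f_2$ smooth, and that \eqref{exp} may be differentiated in $R$, $x$ and $k$. Here $c_{-\gamma}$ is given by the formula in \eqref{K}. Thus $m<0$ for $\gamma<2$, and $m>0$ for $2<\gamma<4$. With $m_1=\partial_\gamma\log|m|$ we obtain
\begin{equation}\label{fdot}
\partial_R\dot f\simeq-2\dot f_2y^2+2m(Vy)^\gamma\big(m_1+\log(Vy)-J\big).
\end{equation}

\subsection{The radial solution}
For $g=1$ the function $H$ depends only on the radius. We denote it by $\varphi(r)$ and put
$$\sigma=-\frac{\varphi'}{k\varphi},\qquad a=\sigma',\qquad b=\sigma\coth r,\qquad\chi=-\frac{\dot\sigma}\sigma,\qquad\omega=\varphi^2\sinh^Nr.$$
Equation \eqref{feq} becomes
\begin{equation}\label{ric}
a+Nb=N-k+k\sigma^2,
\end{equation}
so $a(0)=\frac{N-k}{N+1}$. The first two identities in \eqref{three} and the derivative of \eqref{ric} read
\begin{equation}\label{ode}
(\omega\sigma)'=\omega(N-k-k\sigma^2),\qquad(\omega\sigma\chi)'=\omega(1-\sigma^2),\qquad(\omega a)'=\frac{N\omega\sigma}{\sinh^2r}.
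\end{equation}
As $|\sigma|<1$, we see in turn that $\sigma>0$ and $a>0$ for $r>0$. By \eqref{exp}, $\sigma$ is an increasing diffeomorphism of $[0,\infty)$ onto $[0,1)$.

Let $\eps=1$ if $\gamma<2$ and $\eps=-1$ if $\gamma>2$. Define $\psi=\psi_0\Theta$, where
\begin{equation}\label{psi}
\psi_0=\frac{a\sinh^2r}{\sigma^2},\qquad\Theta'=\frac{\eps\chi'}{a\psi_0},\qquad
\begin{cases}\Theta(\infty)=0&\text{if }\gamma<2,\\ \Theta(0)=\Theta_0&\text{if }\gamma>2.\end{cases}
\end{equation}
The constant $\Theta_0\ge0$ will be chosen later. For $\gamma<2$, \eqref{exp} shows that $a$ is of order $e^{-\gamma r}$, that $\psi_0$ is of order $e^{(2-\gamma)r}$, and that $\chi'=O(re^{-\gamma r})$. So in this case $\Theta$ is well defined and $\psi=O(r)$ at infinity.

\begin{lemma}\label{l-calc}
The function $\sigma^{1+1/N}\psi$ is nonnegative and nondecreasing.
\end{lemma}

The proof is given in Appendix \ref{app-calc}.

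\subsection{A vector field with nonnegative divergence}
We return to general $g$. In view of \eqref{var}, we can define a function $\varrho\ge0$ on $\Hy^{N+1}$ by $\sigma(\varrho)=|\nabla f|$. From now on $\sigma,a,b,\chi,\psi$ are evaluated at $\varrho$. Set
\begin{equation}\label{Y}
Y=\psi\Big(\tfrac12\nabla|\nabla f|^2+a\nabla f\Big)+\eps\big(\chi\nabla f+\nabla\dot f\big).
\end{equation}
The functions $a,\chi,\psi$ are smooth and even in $r$, hence smooth functions of $\sigma^2$. So $Y$ is smooth. If $g=1$, then $\varrho=R$ and both brackets in \eqref{Y} vanish.

\begin{lemma}\label{l-div}
$\Div(H^2Y)\ge0$ in $\Hy^{N+1}$.
\end{lemma}

\begin{proof}
Since $\Delta f<0$, the set $\{\nabla f\neq0\}$ is dense, and it suffices to work there. Let $n=\nabla f/\sigma$. By \eqref{feq} and \eqref{ric},
$$\nabla^2f=-a\,n\otimes n-b\,(\mathrm{Id}-n\otimes n)+S$$
with $S$ symmetric and trace free. In particular, $\nabla|\nabla f|=-an+Sn$. Using \eqref{three},
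\begin{multline*}
H^{-2}\Div(H^2Y)=\psi\big(|\nabla^2f|^2-N\sigma^2\big)+\frac{\sigma\psi'}a|Sn-an|^2+\frac{\sigma(a\psi+\eps\chi)'}a(Sn\cdot n-a)\\
-(a\psi+\eps\chi)(N-k-k\sigma^2)+\eps(1-\sigma^2).
\end{multline*}
The right hand side is a quadratic polynomial in $S$ whose coefficients depend only on $\varrho$. Its constant term is zero, because $S=0$ and $Y=0$ when $g=1$. Its linear term is $Sn\cdot n$ multiplied by
$$2\psi(b-a)-2\sigma\psi'+\frac\sigma a(a\psi+\eps\chi)'=\frac\sigma a\big(\eps\chi'-a\psi_0\Theta'\big),$$
which vanishes by \eqref{psi}. A trace free symmetric matrix in dimension $N+1$ satisfies $|S|^2\ge(1+\frac1N)|Sn|^2$. Lemma \ref{l-calc} now gives
\[
H^{-2}\Div(H^2Y)=\psi|S|^2+\frac{\sigma\psi'}a|Sn|^2\ge\Big(\big(1+\tfrac1N\big)\psi+\frac{\sigma\psi'}a\Big)|Sn|^2\ge0.\qedhere
\]
\end{proof}

\subsection{The flux at infinity}

\begin{proof}[Proof of Proposition \ref{p-log}]
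Let $Y_R$ be the radial component of $Y$. By Lemma \ref{l-div} and the divergence theorem,
\begin{equation}\label{flux}
\int_{\Sp^N}H^2\sinh^NR\;Y_R\,dx\ge0\quad\text{for every }R>0.
\end{equation}
By \eqref{exp}, the weight is
\begin{equation}\label{weight}
H^2\sinh^NR=2^{-N}c_\gamma^2h^2y^{-\gamma}\big(1+O(y^{\min\{2,\gamma\}})\big).
\end{equation}
We put $t=e^{-\varrho}$ and expand $Y_R$.
\smallskip

{\sc Case 1: $\gamma<2$.} By \eqref{exp}, $|\nabla f|\simeq1+m(Vy)^\gamma$. The same expansion for $g=1$ gives $\sigma=1+mt^\gamma+O(t^{\gamma+\delta})$, so $t=Vy(1+O(y^\delta))$. It follows that
$$\partial_R|\nabla f|\simeq-\gamma m(Vy)^\gamma\simeq a.$$
Since $\psi=O(|\log y|)$, the radial component of the first term of \eqref{Y} is $\simeq0$. Formula \eqref{fdot} for $g=1$ gives $\chi\,\partial_Rf\simeq-2m(Vy)^\gamma(m_1+\log(Vy))$. Adding \eqref{fdot}, we find
$$Y_R\simeq-2m(Vy)^\gamma J.$$
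As $m<0$ and $h^2V^\gamma=gh$, letting $R\to\infty$ in \eqref{flux} proves $\int ghJ\ge0$.
\smallskip

{\sc Case 2: $\gamma>2$.} Let $E=\frac{2N}{\gamma-2}$. From \eqref{exp} for $g=1$, with the coefficient of $t^2$ read off from \eqref{ric},
\begin{equation}\label{model}
\begin{gathered}
\sigma=1-Et^2+mt^\gamma,\qquad a=2Et^2-\gamma mt^\gamma,\\
\sigma\chi=\frac{2E}{\gamma-2}t^2+2mt^\gamma(m_1+\log t),
\end{gathered}
\end{equation}
up to errors $O(t^{\gamma+\delta})$.

We also need $\psi$. By \eqref{ode}, $(\log(\omega a))'=N\sigma/(a\sinh^2r)$. Since $\partial_k(\sigma/a)=\sigma^2\chi'/a^2$, the derivative of this expression in $k$ equals $-N\Theta'$. Using $\varphi(0)=1$ and the value of $a(0)$, we get
$$N\Theta=N\Theta_0-\frac1{N-k}-\partial_k\log(a\varphi^2).$$
At infinity, $a\varphi^2=2Ec_\gamma^2t^{2+2k}(1+O(t^\delta))$ and $\psi_0=\frac N{\gamma-2}+O(t^\delta)$, and the first expansion may be differentiated in $k$. Hence
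\begin{equation}\label{psiexp}
\psi=\frac2{\gamma-2}\Big(-\log t+2\partial_\gamma\log c_\gamma-\frac1{\gamma-2}-\frac1{N+\gamma}+\frac N2\Theta_0\Big)+O(t^\delta).
\end{equation}

For general $g$, \eqref{exp} gives $|\nabla f|\simeq1-E\tau^2y^2+m(Vy)^\gamma$ with a smooth coefficient $\tau^2=\tau^2(x)$. This coefficient is positive, because \eqref{var} implies
$$1-|\nabla f|^2\ge(\min g/\max g)^2\big(1-\sigma(R)^2\big).$$
Set $T=\tau y$ and $Q=(V/\tau)^\gamma$. Comparison with \eqref{model} yields
$$Et^2\simeq ET^2+m(1-Q)T^\gamma,\qquad\partial_R|\nabla f|-a\simeq(\gamma-2)m(1-Q)T^\gamma.$$
Terms of order $y^4$ are negligible, since $\gamma<4$. The three contributions to $Y_R$ are therefore
\begin{align*}
\psi\big(|\nabla f|\,\partial_R|\nabla f|+a\,\partial_Rf\big)&\simeq(\gamma-2)\psi\,m(1-Q)T^\gamma,\\
-\chi\,\partial_Rf&\simeq\frac{2E}{\gamma-2}T^2+2mT^\gamma\Big(\frac{1-Q}{\gamma-2}+m_1+\log T\Big),\\
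-\partial_R\dot f&\simeq2\dot f_2y^2-2mT^\gamma Q\Big(m_1+\log T+\frac1\gamma\log Q-J\Big).
\end{align*}
When we insert \eqref{psiexp} and add, the terms with $\log T$ cancel:
\begin{equation}\label{YR}
Y_R\simeq\Big(\frac{2E\tau^2}{\gamma-2}+2\dot f_2\Big)y^2+2mT^\gamma\Big(QJ-\frac1\gamma Q\log Q+\Big(\kappa+\frac N2\Theta_0\Big)(1-Q)\Big),
\end{equation}
where $\kappa=\partial_\gamma\log\frac{mc_\gamma^2}{N+\gamma}$.

The coefficient of $y^2$ in the identity $\LL\dot f=1-|\nabla f|^2$ is
$$(4-2\gamma)\dot f_2+4h^{-2}\Div_{\Sp^N}(h^2\nabla\dot f_0)=2E\tau^2.$$
So the first term of \eqref{YR} has integral zero against $h^2$. By \eqref{weight}, its contribution to \eqref{flux} is $O(y^{4-\gamma})$.

We claim that
\begin{equation}\label{kappa}
\kappa\le-1/\gamma.
\end{equation}
Let $\Psi=\Gamma'/\Gamma$. The reflection formula gives
$$-\kappa=\frac\pi2\cot\frac{\pi\gamma}2+\frac12\Big(\Psi\big(\tfrac{N+\gamma}2+1\big)-\Psi\big(\tfrac{N-\gamma}2+1\big)\Big).$$
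The function $\Psi'$ is convex with $\Psi'(z)>1/z$, and $\cot\frac{\pi\gamma}2\ge\frac\pi2(3-\gamma)$ for $2<\gamma\le3$. Thus
$$-\kappa-\frac1\gamma\ge\frac{\pi^2}4(3-\gamma)+\frac\gamma{N+2}-\frac1\gamma.$$
The right hand side is concave in $\gamma$ and nonnegative at $\gamma=2$ and $\gamma=\alpha_N$. This proves \eqref{kappa}.

We can now choose $\Theta_0\ge0$ with $\kappa+\frac N2\Theta_0=-\frac1\gamma$. Since $m>0$, letting $R\to\infty$ in \eqref{flux} gives
\[
\int_{\Sp^N}ghJ\ge\frac1\gamma\int_{\Sp^N}h^2\tau^\gamma\,(Q\log Q-Q+1)\ge0.\qedhere
\]
\end{proof}

\section{Sharp constants and optimizers}

\subsection{Monotonicity in the order}

\begin{proof}[Proof of Theorem \ref{t-mono}]
The operator $V^{\gamma/2}K_\gamma V^{\gamma/2}$ is compact and self-adjoint, has a positive kernel, and is $C^1$ in $\gamma$ in operator norm. Its norm $\Lambda(\gamma)$ is therefore a simple eigenvalue and a $C^1$ function of $\gamma$. Let $e$ be the positive normalized eigenfunction. It is continuous, since a high power of the operator maps $L^2$ into $C(\Sp^N)$.

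Put $g=V^{\gamma/2}e$ and $h=K_\gamma g$. Then $gh=\Lambda e^2$ and $V^\gamma=\Lambda g/h$. First order perturbation theory and Proposition \ref{p-log} give
$$\Lambda'=\int gh\log V+\int g\,(\partial_\gamma K_\gamma)g\ge\frac{\Lambda\log\Lambda}\gamma$$
for $0<\gamma<\min\{N,\alpha_N\}$, $\gamma\neq2$. This means that $(\gamma^{-1}\log\Lambda)'\ge0$, and the theorem follows by continuity.
\end{proof}

\begin{lemma}\label{l-hardy}
Under the assumptions of Theorem \ref{t-sharp}, let $0\le\rho\in L^{\frac{2N}{N+\alpha}}(\R^N)$, $\rho\ne0$, and set $W=\big(\rho/(\lambda_\alpha I_\alpha*\rho)\big)^{1/\alpha}$. Then
\begin{equation}\label{hardy}
\lambda_{2s}\int_{\R^N}W^{2s}v^2dx\le\mathcal T(v)\qquad\text{for all }v\in\dot H^s(\R^N).
\end{equation}
\end{lemma}

\begin{proof}
By duality, \eqref{hardy} is equivalent to $\|\lambda_{2s}W^sI_{2s}W^s\|_{L^2\to L^2}\le1$. Let $\Pi:\R^N\to\Sp^N$ be the inverse stereographic projection and $\Omega=2/(1+|x|^2)$. Recall from \cite{Lieb} that
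\begin{equation}\label{stereo}
\lambda_\gamma I_\gamma*\big(\Omega^{\frac{N+\gamma}2}g\circ\Pi\big)=\Omega^{\frac{N-\gamma}2}(K_\gamma g)\circ\Pi.
\end{equation}

Assume first that $\rho=\Omega^{(N+\alpha)/2}g\circ\Pi$ with $g$ positive and continuous. Then $W=\Omega\,V\circ\Pi$ with $V=(g/K_\alpha g)^{1/\alpha}$. For every $\gamma$, the operator $\lambda_\gamma W^{\gamma/2}I_\gamma W^{\gamma/2}$ is unitarily equivalent to $V^{\gamma/2}K_\gamma V^{\gamma/2}$. For $\gamma=\alpha$ the latter has the positive eigenfunction $(gK_\alpha g)^{1/2}$ with eigenvalue $1$, so its norm is $1$. This settles the case $\alpha=2s$. For $2s<\alpha\le\alpha_N$, Theorem \ref{t-mono} shows that the norm at $\gamma=2s$ is at most $1$.

A general $\rho$ is a limit in $L^{2N/(N+\alpha)}$ of functions $\rho_n$ of the above form. Along a subsequence, $\rho_n\to\rho$ and $I_\alpha*\rho_n\to I_\alpha*\rho>0$ almost everywhere. Fatou's lemma then gives \eqref{hardy}.
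\end{proof}

\subsection{Classification of the maximizers}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
Let $u\neq0$ and $\rho=|u|^p$. Since $q=2\vartheta+2p(1-\vartheta)$,
$$|u|^q=\big(W^{2s}u^2\big)^\vartheta\big(\lambda_\alpha\,\rho\,I_\alpha*\rho\big)^{1-\vartheta}.$$
H\"older's inequality gives \eqref{holder}, and then Lemma \ref{l-hardy} gives $\C_{N,s,\alpha}\le\lambda_\alpha^{1-\vartheta}\lambda_{2s}^{-\vartheta}$. For $u=\Omega^{(N-2s)/2}$, formula \eqref{stereo} shows that
$$\|u\|_q^q=|\Sp^N|,\qquad\mathcal T(u)=\lambda_{2s}|\Sp^N|,\qquad\D(u)=\lambda_\alpha^{-1}|\Sp^N|.$$
So \eqref{value} holds and the functions listed in the theorem are maximizers.

Conversely, let $u$ be a maximizer. Equality in \eqref{holder} means that $u$ solves \eqref{TF}. Hence $\lambda_{2s}W^{2s}=c|u|^{q-2}$ almost everywhere, for some $c>0$. Equality in \eqref{hardy} for $v=u$ implies
\begin{equation}\label{CLO}
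u=\lambda_{2s}I_{2s}*(W^{2s}u)=c\,I_{2s}*(|u|^{q-2}u).
\end{equation}
Thus $W^su$ is an eigenfunction of $\lambda_{2s}W^sI_{2s}W^s$ at the top of its spectrum. The kernel of this operator is positive on $\{u\ne0\}\times\{u\ne0\}$, so $u$ does not change sign. By \eqref{CLO} we may assume $u>0$. The positive solutions of \eqref{CLO} in $L^q(\R^N)$ have the form stated in the theorem, by the classification of Chen, Li and Ou \cite{CLO} and Li \cite{Li}.
\end{proof}

The same argument gives a sharp interpolation inequality between Riesz energies.

\begin{corollary}\label{c-HLS}
Let $0\le v\in L^1(\R^N)$ with $\int v=1$, and put $v_\gamma=v^{\frac{N+\gamma}{2N}}$. Then $\big(\lambda_\gamma\D_\gamma(v_\gamma,v_\gamma)\big)^{1/\gamma}$ is nondecreasing on $(0,N)\cap(0,\alpha_N]$.
\end{corollary}

\begin{proof}
By density and the HLS inequality, we may assume that $\Omega^{-N}v$ comes from a positive continuous function on $\Sp^N$. Let $\beta<\alpha$, and apply the dual form of \eqref{hardy} with $2s=\beta$ and $\rho=v_\alpha$. By Jensen's inequality,
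\[
\lambda_\beta\D_\beta(v_\beta,v_\beta)\le\int W^{-\beta}v_\beta^2=\int v\Big(\frac{\lambda_\alpha v_\alpha\,I_\alpha*v_\alpha}v\Big)^{\beta/\alpha}\le\big(\lambda_\alpha\D_\alpha(v_\alpha,v_\alpha)\big)^{\beta/\alpha}.\qedhere
\]
\end{proof}

For $N\le3$ we may let $\alpha\to N$. Since $\lambda_\alpha A_\alpha\to|\Sp^N|^{-1}$, this recovers Lieb's sharp bound $\D_\beta(v_\beta,v_\beta)\le\lambda_\beta^{-1}|\Sp^N|^{-\beta/N}$.

\section{Conclusion and open questions}
For $N\le3$, the existence of optimizers for \eqref{RS} is decided by the sign of $\alpha-2s$. When $\alpha<2s$, the attraction between two copies of a function outweighs their Coulomb repulsion, and there is no optimizer. When $\alpha\ge2s$, an optimizer solves both the Thomas--Fermi equation and the critical Sobolev equation. Two questions remain.

\subsection{\textmd{\it Large orders}}
We expect Theorems \ref{t-sharp} and \ref{t-mono} to hold for all orders below $N$ in every dimension. Our proof uses $\gamma<\alpha_N$ only to ensure $\gamma<4$ and \eqref{kappa}. The bound \eqref{kappa} fails as $\gamma\uparrow4$, so a further idea is needed.

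\subsection{\textmd{\it The constant below the threshold}}
For $\alpha<2s$, Theorem \ref{t-non} implies that $\C_{N,s,\alpha}>\lambda_\alpha^{1-\vartheta}\lambda_{2s}^{-\vartheta}$. We know neither the value of the constant nor the geometry of maximizing sequences.

\appendix

\section{Expansion of the Poisson integral}\label{app-exp}
Let $g_j$ be a spherical harmonic of degree $j$. In terms of $y=e^{-R}$,
$$P_\xi=y\Big(1-(1-y^2)\frac{1+x\cdot\xi}2\Big)^{-1}.$$
The Funk--Hecke and Rodrigues formulas, together with Euler's integral, give
$$\int_{\Sp^N}P_\xi^k\,g_j(\xi)\,d\xi=\frac{(k)_j(N/2)_j}{(N)_{2j}}\,y^k(1-y^2)^j\,{}_2F_1\big(k+j,\tfrac N2+j;N+2j;1-y^2\big)\,g_j(x).$$
Since $\frac N2-k=\frac\gamma2$ is not an integer, Gauss's connection formula applies. Summing over the finitely many harmonics of the polynomial $g$, we obtain
$$H=y^k\big(H_0(x,y^2)+y^\gamma H_1(x,y^2)\big),$$
where $H_0$ and $H_1$ are analytic in $(x,y^2,\gamma)$ near $y=0$. Dominated convergence gives $H_0(x,0)=c_\gamma h(x)$. The coefficient of $g_j$ in $H_1(x,0)$ is
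$$\frac{(k)_j(N/2)_j}{(N)_{2j}}\cdot\frac{\Gamma(N+2j)\Gamma(-\gamma/2)}{\Gamma(k+j)\Gamma(N/2+j)}=c_{-\gamma},$$
so $H_1(x,0)=c_{-\gamma}g(x)$.

Therefore $f-\log y$ is an analytic function of $(x,\gamma,y^2,y^\gamma)$ for small $y$, and its first order Taylor expansion in $(y^2,y^\gamma)$ is \eqref{exp}. The remainder and its derivatives in $R$, $x$ and $k$ are $O(y^4+y^{2\gamma})$ up to powers of $\log y$. For $0<\gamma<4$ this is $O(y^{\gamma+\delta})$.

\section{A calculus lemma}\label{app-calc}

\begin{proof}[Proof of Lemma \ref{l-calc}]
Write $\theta=1+\frac1N$, $U=\sigma^\theta\psi_0$ and $L=a/\sigma$. We must show that $U\Theta$ is nonnegative and nondecreasing.
\smallskip

{\sc Step 1: $\chi'<0$ and $U'>0$.} Since $N-k-k\sigma^2\ge(N-k)(1-\sigma^2)$, the first two equations in \eqref{ode} give $\chi\le\frac1{N-k}<\frac1k$. They also give $\sigma\chi'=1-\sigma^2-\chi(N-k-k\sigma^2)$, and hence
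\begin{equation}\label{B1}
(-\omega\sigma^2\chi')'=2\omega a\sigma^2(1-k\chi)>0.
\end{equation}
So $\chi'<0$ for $r>0$.

Put $\zeta=1/\psi_0$ and $Z=\sigma U'/U$. From \eqref{ric} and \eqref{ode},
\begin{gather*}
\sigma a'=a(N\zeta-Nb+2k\sigma^2),\qquad\sigma b'=a(b-\zeta),\qquad\sigma\zeta'=-\zeta(Z-\theta a),\\
Z=N\zeta+(N+2)b-2(N-k)+\theta a.
\end{gather*}
It follows that $\sigma Z'+N\zeta Z=a(N\zeta+b+2k\theta\sigma^2)$. As $(\log(\omega a))'=N\zeta/\sigma$, this can be written as
\begin{equation}\label{B2}
(\omega aZ)'=\omega a\sigma^2\,\Sigma,\qquad\Sigma:=\frac N{\sigma\sinh^2r}+\frac{L\coth r}\sigma+2k\theta L>0.
\end{equation}
Thus $Z>0$. If $\gamma>2$, both $U$ and $\Theta$ are nonnegative and increasing, and the lemma is proved. We assume $\gamma<2$ from now on.
\smallskip

{\sc Step 2: $L$ is decreasing.} Let $z=\coth r$ and $M=\frac{N-k}\sigma-k\sigma$. By \eqref{ric}, $L+Nz=\frac{N-k}\sigma+k\sigma$. Therefore
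$$L'=-ML+N(z^2-1),\qquad M'=-L(L+Nz),$$
and $M^2=(L+Nz)^2-4k(N-k)>(L+Nz)^2-N^2$. The function $X\mapsto X/(X^2-N^2)$ decreases for $X>N$. So at a zero of $L'$,
$$L^2(L+Nz)=N^2(z^2-1)^2\,\frac{L+Nz}{M^2}\le Nz(z^2-1),$$
and consequently $L''=L^2(L+Nz)-2Nz(z^2-1)<0$ there. Since $L\to+\infty$ as $r\to0$, the derivative $L'$ has no zero and is negative.
\smallskip

{\sc Step 3: conclusion.} By \eqref{B1} and \eqref{B2},
$$\Xi(r):=\frac{-\sigma^2\chi'}{aZ}=\frac{\int_0^r2(1-k\chi)\,\omega a\sigma^2}{\int_0^r\Sigma\,\omega a\sigma^2}.$$
Steps 1 and 2 show that $(1-k\chi)/\Sigma$ is positive and increasing. Hence so is $\Xi$. By \eqref{psi}, $\Theta'=-\sigma^{1/N}\Xi\,U'/U^2$. Moreover $U\to\infty$ as $r\to\infty$, because $\gamma<2$. Therefore
$$\Theta(r)=\int_r^\infty\sigma^{1/N}\Xi\,\frac{U'}{U^2}\ge\frac{\sigma(r)^{1/N}\Xi(r)}{U(r)}>0,$$
and $(U\Theta)'=U'\big(\Theta-\sigma^{1/N}\Xi/U\big)\ge0$.
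\end{proof}

\end{document}
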